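\documentclass[prb,aps,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ve}[1]{\boldsymbol{#1}}

\begin{document}

\title{Proton conduction in superionic Rb$_3$H(SeO$_4$)$_2$: the cooperative mechanism at strong proton interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proton migrating in Rb$_3$H(SeO$_4$)$_2$ displaces the vertex oxygens of the SeO$_4$ groups. The activation energy of this cooperative process has been estimated, for weakly interacting protons, as $5E_0/3$, where $E_0$ is the polaron binding energy. We show that the same displacements make the protons repel each other with the energy $E_0$, about $5k_BT$, so that the interaction is strong. For the resulting many-proton hopping model we prove upper and lower bounds on the dc conductivity at every temperature, with all proton correlations included. When the repulsion is purely polaronic, the activation energy of the stoichiometric crystal lies between $7E_0/4$ and $9E_0/4$. It is exactly $9E_0/4$ in a fixed periodic cell, and exactly $5E_0/4$ in a crystal with any proton deficiency. Groups with two hydrogen bonds, previously considered negligible, are necessary for conduction at stoichiometry.
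\end{abstract}

\maketitle

\section{Introduction}

Solid acids conduct protons without liquid water, which makes them attractive electrolytes for fuel cells \cite{norby,haile}. Improving them requires knowing which microscopic energies make up the activation energy $E_a$ of the conductivity.

The crystals M$_3$H(XO$_4$)$_2$ (M = Rb, Cs, NH$_4$; X = S, Se) are a natural testing ground. In their superionic phases the vertex oxygens O(2) of the XO$_4$ tetrahedra form layers of possible hydrogen bonds, one third of which are occupied \cite{baranov,hilczer}. Using density functional theory (DFT), Pavlenko {\it et al.}\ \cite{source} found that the O(2) ions move strongly as a proton migrates in Rb$_3$H(SeO$_4$)$_2$. They described this by a protonic polaron with binding energy $E_0=0.2$~eV. Their value $E_a\approx5E_0/3=0.33$~eV rests on a formula for the limit of weak proton interaction \cite{pavlenko}.

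Other work points to the importance of correlations. Short-range proton interactions have been treated approximately \cite{ps}, and a phonon-induced repulsion appears in the polaron theory of hydrogen-bonded chains \cite{chain}. Neutron scattering indicates that H(SeO$_4$)$_2$ dimers continually break and form again \cite{lechner}. {\it Ab initio} molecular dynamics of Cs$_3$H(SeO$_4$)$_2$ shows complex hydrogen-bonded configurations and gives a conductivity and an activation energy close to experiment \cite{merinov}. Machine-learned potentials have extended such simulations of solid acids to nanoseconds \cite{slingshot,mlp}. To our knowledge, however, there is no controlled relation between $E_a$ and the microscopic energies of the interacting system.

Here we derive such a relation. Two questions are addressed. The first is how the O(2) displacements correlate the protons. We find a repulsion $U\ge E_0$ between protons sharing an oxygen, so a strongly coupled polaron is also strongly interacting. The second is how these protons conduct. For a crystal with $1-x$ protons per formula unit we prove
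\begin{equation*}
c\,(e^{-\beta U}+x^2)\le\frac{\sigma}{\sigma_0\Gamma_0}\le\frac{13}{8}\,(e^{-\beta U}+x^2)^{1/2},
\end{equation*}
where $\beta=1/k_BT$, $\Gamma_0$ is the hopping rate of an isolated polaron, $\sigma_0$ is a known prefactor, and $c>0$ depends only on $x$. This determines $E_a$ exactly for $x>0$. For $x=0$ it confines $E_a$ to an interval of width $U/2$; the position of $E_a$ inside that interval remains open. The work is entirely analytical.

Several ingredients are known. The half-integer charge of the defects was found for electrons on frustrated lattices \cite{fulde,obrien}. Conduction by defects of an ice rule goes back to the theory of ice \cite{jaccard}, and a defect mechanism has been proposed for the present crystals \cite{kamimura}. We use the variational formula for the conductivity \cite{spohn,arita} and a path argument of the type developed for kinetically constrained gases \cite{blondel,shapira}. The correlation inequalities come from the theory of zeros of partition functions \cite{hl,wagner,bbl}. The new results are the conductivity bounds, the migration path that makes the lower bound work in every proton configuration, and the activation energies.

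Section~\ref{methods} defines the model. Section~\ref{results} proves the bounds and compares them with DFT and experiment. Section~\ref{conclusions} gives the conclusions.

\section{THEORETICAL MODELS AND METHODS}\label{methods}

\subsection{Structure of the hydrogen-bonded network}

The SeO$_4$ groups of a conducting layer are the vertices $v$ of a honeycomb lattice with lattice constant $a$ and sublattices $A$ and $B$. We take $L\times L$ cells, $L\ge3$, with periodic boundaries. Each bond $b$ holds $n_b=0$ or $1$ protons. As in the study of the O(2) positions in Ref.~\onlinecite{source}, the proton sits at the bond center. The number of hydrogen bonds at $v$ is $N_v=\sum_{b\ni v}n_b$.

A proton pulls the two oxygens of its bond toward itself. Let $\ve u_v$ be the in-plane displacement of O(2), and let $\ve e_{vb}$ be the unit vector from $v$ along $b$. We write the polaron model in the local form
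\begin{equation}\label{H}
H=\sum_v\Big[\frac K2\ve u_v^2-g\,\ve u_v\cdot\sum_{b\ni v}n_b\ve e_{vb}+V\binom{N_v}{2}\Big].
\end{equation}
Here $K=M\omega_0^2$ is the stiffness of the oxygen mode, $g$ is the coupling denoted $\nabla V$ in Ref.~\onlinecite{source}, and $V\ge0$ is a direct repulsion. The polaron energy per oxygen is $E_0=g^2/2K$.

The three bonds at a vertex meet at $120^\circ$, so
\begin{equation*}
\Big|\sum_{b\ni v}n_b\ve e_{vb}\Big|^2=N_v-\binom{N_v}{2}.
\end{equation*}
Completing the square in Eq.~(\ref{H}) therefore eliminates the displacements exactly. For a proton configuration $\eta$ with $|\eta|$ protons, the energy is $-2E_0|\eta|+UW(\eta)$, where
\begin{equation}\label{U}
W(\eta)=\sum_v\binom{N_v}{2},\qquad U=E_0+V.
\end{equation}
The repulsion has a simple origin. An oxygen pulled by two protons gains the same energy $E_0$ as an oxygen pulled by one.

The equilibrium distribution is
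\begin{equation}\label{pi}
\pi(\eta)\propto z^{-|\eta|}\,t^{W(\eta)},\qquad t=e^{-\beta U}\le1 .
\end{equation}
The inverse fugacity $z$ is fixed by the bond occupation
\begin{equation*}
\rho=\langle n_b\rangle=(1-x)/3,\qquad 0\le x<1 .
\end{equation*}
At $x=0$ the ground states obey the ice rule $N_v=1$. They are the dimer coverings of the honeycomb lattice.

\subsection{Modeling the proton hops and the conductivity}

In an elementary hop, a proton turns about a pivot $v$ from the bond $vw$ to an empty bond $vw'$. The intrabond motion is included in this step. The relaxed positions of the oxygens $w$ and $w'$ each change by $g/K$, and that of $v$ changes by $\sqrt3\,g/K$. Whatever the other protons do, the reorganization energy is thus
\begin{equation*}
\lambda=(1+1+3)E_0=5E_0 .
\end{equation*}
The energy change is $\varepsilon=U(j-i)$, where $i=N_w-1$ and $j=N_{w'}$ are taken before the hop. Both $i$ and $j$ belong to $\{0,1,2\}$.

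The classical small-polaron rate \cite{marcus,holstein} is
\begin{equation}\label{marcus}
\Gamma(\varepsilon)=\Gamma_0\,e^{-\beta\varepsilon/2-\beta\varepsilon^2/4\lambda},\qquad \Gamma_0\propto e^{-\beta E_m},
\end{equation}
with $E_m=\lambda/4=5E_0/4$, up to a power of $T$ in $\Gamma_0$. We use only detailed balance and the inequalities
\begin{equation}\label{rates}
\Gamma_0\min(1,e^{-\beta\varepsilon})\le\Gamma(\varepsilon)\le\Gamma_0\,e^{-\beta\varepsilon/2}.
\end{equation}
For the rate (\ref{marcus}) the right inequality always holds. The left one holds for $|\varepsilon|\le2\lambda$, and hence for all hops when $V\le4E_0$. The results also apply to any other rate law satisfying (\ref{rates}), such as Metropolis rates with a barrier $E_m$ taken from DFT.

A hop $h$ is an unordered pair of configurations $\{\eta,\eta'\}$. Its equilibrium flux is $c_h=\pi(\eta)\Gamma(\varepsilon)$. By (\ref{rates}),
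\begin{equation}\label{flux}
\Gamma_0\min[\pi(\eta),\pi(\eta')]\le c_h\le\Gamma_0\sqrt{\pi(\eta)\pi(\eta')} .
\end{equation}
Let $\Delta X_h$ be the proton displacement along a lattice axis. The Green--Kubo conductivity is \cite{spohn}
\begin{equation}\label{GK}
\sigma_L=\frac{\sigma_0}{a^2L^2}\min_f\sum_h c_h\,(\Delta X_h+\Delta f_h)^2 .
\end{equation}
Here $f$ runs over all functions of the configuration, and $\Delta f_h=f(\eta')-f(\eta)$. The prefactor is $\sigma_0=\beta e^2a^2/v_0$, with $v_0$ the volume per formula unit. The minimization accounts for all correlations between successive hops.

We write $\sigma$ for any limit point of $\sigma_L$ as $L\to\infty$. The activation energy $E_a$ is the limit, or any limit point, of $-\beta^{-1}\ln(\sigma/\sigma_0)$ as $\beta\to\infty$.

\section{RESULTS AND DISCUSSION}\label{results}

\begin{theorem}\label{main}
Let the rates obey detailed balance and (\ref{rates}). For all $T>0$, $U\ge0$ and $0\le x<1$,
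\begin{equation}\label{bounds}
c(x)\,(t+x^2)\le\frac{\sigma}{\sigma_0\Gamma_0}\le\frac{13}{8}\,(t+x^2)^{1/2},
\end{equation}
where
\begin{equation*}
c(x)=\frac{3(1-\theta_x)^4}{128(1+\theta_x)^2},\qquad \theta_x=\Big(\frac{2+x}{3}\Big)^{3/2}.
\end{equation*}
The upper bound needs only the right inequality in (\ref{rates}).
\end{theorem}

The proof occupies the next three subsections.

\subsection{Vertex oxygens O(2) and defects of the network}

Let $p_j=\Pr(N_v=j)$ and $p_+=p_2+2p_3$. We call a vertex with $N_v=0$ empty. Since $\langle N_v\rangle=1-x$,
\begin{equation}\label{neutral}
p_0=x+p_+ .
\end{equation}
We need three correlation inequalities.

\begin{lemma}\label{corr}
(i) For a bond $b=vw$, the events $N_v=0$ and $N_w=0$ are nonnegatively correlated. Conditionally on $n_b=1$, so are the events $N_v\ge2$ and $N_w\ge2$.

(ii) Any $k$ given vertices of one sublattice are all empty with probability at most $p_0^k$.

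(iii) $p_0\le(1-\rho)^3$.
\end{lemma}

{\it Proof.} We use two published results.

(a) Give each bond of a finite graph a nonnegative weight, and give a vertex of degree $d$ the weight $y_n\xi_v^n$ when $n$ of its bonds are occupied. Suppose that at every vertex $\sum_n\binom dn y_n\xi^n$ has only real nonpositive zeros. Then the partition function is nonzero whenever all ${\rm Re}\,\xi_v>0$. This is Theorem 3.2(a) of Ref.~\onlinecite{wagner}, which extends the Heilmann--Lieb theorem \cite{hl}.

(b) Suppose that the generating polynomial of a family of $\{0,1\}$-valued random variables is nonzero whenever all its arguments lie in the open upper half-plane. Then the family is negatively associated: increasing functions of disjoint subfamilies are nonpositively correlated \cite{bbl}.

For the weights (\ref{pi}) the vertex polynomial is
\begin{equation*}
1+3\xi+3t\xi^2+t^3\xi^3=(1+t\xi)\,[1+(3-t)\xi+t^2\xi^2].
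\end{equation*}
Its zeros are real and negative, because $(3-t)^2\ge4t^2$. So (a) applies.

Put $\xi_v=-i\zeta_v$ on $A$ and $\xi_v=i/\zeta_v$ on $B$. The phases cancel, since $\sum_AN_v=\sum_BN_v$. Hence
\begin{equation*}
\Big\langle\prod_{v\in A}\zeta_v^{N_v}\prod_{v\in B}\zeta_v^{3-N_v}\Big\rangle\ne0\quad\text{if all }{\rm Im}\,\zeta_v>0 .
\end{equation*}
Now replace each $\zeta_v^n$ by the $n$th elementary symmetric polynomial in three new variables, divided by $\binom3n$. The Grace--Szeg\H{o}--Walsh theorem (Sec.~2 of Ref.~\onlinecite{wagner}) shows that the result is still nonzero in the upper half-planes.

By (b), we obtain negatively associated binary variables, three at each vertex. Their sum at $v$ is $N_v$ on $A$ and $3-N_v$ on $B$. This gives (ii) and the first part of (i). The three variables at a vertex of $A$ each have mean $\rho$, which gives (iii).

Conditioning on $n_b=1$ deletes the bond $b$ and replaces the polynomials at its ends by their derivatives, up to a constant. The derivatives also have real negative zeros. The same argument then gives the second part of (i). \hfill$\square$

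These inequalities control the defect densities and the cost of removing a proton.

\begin{lemma}\label{defects}
For every $L\ge3$,
\begin{eqnarray}
p_0\,p_+&\le&(2/3)^{3/2}\,t,\label{mass}\\
p_0+p_+&\le&\tfrac32\,(t+x^2)^{1/2},\label{dens}\\
z&\ge&\tfrac34\,(t+x^2).\label{zlow}
\end{eqnarray}
\end{lemma}

{\it Proof.} Fix $b=vw$ and let
\begin{equation*}
A_{ij}=\Pr(n_b=0,\,N_v=i,\,N_w=j).
\end{equation*}
By inversion symmetry $A_{ij}=A_{ji}$. Filling $b$ multiplies the weight of such a configuration by $t^{i+j}/z$. By threefold symmetry, $\Pr(n_b=1,N_v=j)=jp_j/3$.

Lemma~\ref{corr}(i) gives
\begin{equation}\label{p0}
p_0^2\le A_{00}=z\Pr(n_b=1,N_v=N_w=1)\le z\rho .
\end{equation}
Next put $Q=\Pr(n_b=1,N_v\ge2)=\frac23p_2+p_3$, so that
\begin{equation}\label{Q}
\tfrac12p_+\le Q\le\tfrac23p_+ .
\end{equation}
The conditional part of Lemma~\ref{corr}(i) gives
\begin{equation*}
Q^2\le\rho\Pr(n_b=1,N_v\ge2,N_w\ge2)\le\rho(1-\rho)\,t^2/z .
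\end{equation*}
Multiplying by (\ref{p0}) eliminates $z$ and yields $p_0p_+\le2\rho\sqrt{1-\rho}\,t$. Since $\rho\le1/3$, this proves (\ref{mass}). By (\ref{neutral}),
\begin{equation*}
(p_0+p_+)^2=x^2+4p_0p_+\le x^2+\tfrac94t,
\end{equation*}
which proves (\ref{dens}).

For (\ref{zlow}), first note that $z\ge3p_0^2\ge3x^2$ by (\ref{p0}) and (\ref{neutral}). We claim that also $z>t$. Sorting the configurations by the state of $b$ gives
\begin{eqnarray*}
p_0&=&A_{00}+A_{01}+A_{02},\\
\tfrac13p_1&=&(A_{00}+tA_{01}+t^2A_{02})/z,\\
\tfrac23p_1&=&A_{01}+A_{11}+A_{12},\\
\tfrac23p_2&=&t\,(A_{01}+tA_{11}+t^2A_{12})/z,\\
\tfrac13p_2&=&A_{02}+A_{12}+A_{22}.
\end{eqnarray*}
Suppose that $z\le t$. The second and third lines imply $A_{00}\le\frac t2(A_{11}+A_{12})$. Therefore
\begin{equation*}
p_0\le A_{01}+A_{02}+\tfrac t2(A_{11}+A_{12}).
\end{equation*}
The last two lines imply
\begin{equation*}
p_2\ge A_{01}+A_{02}+tA_{11}+A_{12}.
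\end{equation*}
Since $A_{11}>0$, we get $p_2>p_0$, which contradicts (\ref{neutral}). Thus $z\ge\max(t,3x^2)\ge\frac34t+\frac34x^2$. \hfill$\square$

Inequality (\ref{mass}) is a one-sided law of mass action that does not assume independent defects. For $U=0.2$~eV, $T=456$~K and $x=0$, it allows at most $6\%$ of the groups to be empty. Independent bonds would give $8/27\approx30\%$.

\subsection{Single hops and the upper bound}

A proton lies midway between two vertices. Any rearrangement that does not wrap around the crystal therefore changes the dipole moment by
\begin{equation}\label{dipole}
\frac e2\sum_v\ve r_v\,\Delta N_v ,
\end{equation}
where $\ve r_v$ is the position of $v$. A local process between two ice-rule states thus carries no charge, however many protons and oxygens take part. The current is carried by groups with $N_v\ne1$, whose effective charge is $(N_v-1)e/2$.

To bound this current, set $f=0$ in (\ref{GK}). There are $6L^2$ pairs of adjacent bonds. A hop has length $a/2$, and $\Delta X^2$ averages to $a^2/8$ over the three hop directions. Hence
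\begin{equation}\label{R}
\sigma_L\le\tfrac34\sigma_0R,\qquad R=\langle n_b(1-n_{b'})\Gamma(\varepsilon)\rangle ,
\end{equation}
with $b=vw$ and $b'=vw'$. We split $R$ according to $i=N_w-1$ and $j=N_{w'}$.

\begin{itemize}
\item If $i=j=0$, then $w'$ is empty. These terms give at most $\Gamma_0p_0$.
\item If $i=j\ge1$, then $n_b=1$ and $N_w\ge2$. By (\ref{Q}), these terms give at most $\frac23\Gamma_0p_+$.
\item If $j>i$, then $\Gamma\le\Gamma_0\sqrt t$. These terms give at most $\rho\Gamma_0\sqrt t\le\frac13\Gamma_0\sqrt t$.
\item If $j<i$, detailed balance equates the flux with that of the reverse hops. These go uphill and obey the previous bound.
\end{itemize}

Together with (\ref{dens}), this gives
\begin{equation*}
\frac{\sigma_L}{\sigma_0\Gamma_0}\le\frac34\Big(p_0+\frac23p_++\frac23\sqrt t\Big)\le\frac{13}{8}(t+x^2)^{1/2},
\end{equation*}
which is the upper bound of Theorem~\ref{main}.

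\subsection{Cooperative migration and the lower bound}

A large hopping rate does not guarantee conduction, because hops can be undone. We therefore construct closed paths in configuration space that carry one proton charge around the crystal. The construction must work in every configuration, with a cost that does not grow when the path meets other defects.

{\it The path.} The vertices split into $L$ zigzag chains along the chosen axis. Each chain is a closed loop of $2L$ vertices. Fix one chain, and let $\mathcal G$ be the event that it has no $L$ consecutive empty vertices. By Lemma~\ref{corr}(ii) and (iii),
\begin{equation*}
1-\Pr(\mathcal G)\le2L\,p_0^{L/2}\to0\qquad(L\to\infty).
\end{equation*}

Take $\eta\in\mathcal G$. At each nonempty vertex $v$ of the chain, choose by a fixed rule one occupied bond $d(v)$, which may lie off the chain. Write $\eta-d$ for $\eta$ with the proton on $d$ removed.

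Let $v$ and $w$ be consecutive nonempty vertices, a distance of $m\le L$ bonds apart along the chain. A {\it passage} $(\eta,v,w)$ leads from $\eta-d(v)$ to $\eta-d(w)$ as follows.

\begin{enumerate}
\item Suppose the $m$ chain bonds between $v$ and $w$ are empty in $\eta$. Move the proton from $d(w)$ through these bonds to $d(v)$. This takes $m+1$ hops, with each vertex from $w$ to $v$ serving once as pivot.
\item Otherwise $m=1$ and the bond $b=vw$ is occupied. Move the proton from $b$ to $d(v)$, and then the proton from $d(w)$ to $b$. Omit a hop if its two bonds coincide.
\end{enumerate}

Every configuration $\chi$ visited has one proton fewer than $\eta$. Moreover, no vertex has more protons in $\chi$ than in $\eta$, except the vertices strictly between $v$ and $w$, which have at most one. Hence $W(\chi)\le W(\eta)$ and $\pi(\chi)\ge z\pi(\eta)$. By (\ref{flux}), every hop of the passage satisfies
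\begin{equation}\label{cost}
c_h\ge z\,\Gamma_0\,\pi(\eta).
\end{equation}

Joining all passages of $\eta$ gives a closed path, along which a proton vacancy goes once around the crystal. The total proton displacement has magnitude $La$, and the increments of any $f$ sum to zero.

Let $J_m(h)$ be the sum of $\pi(\eta)$ over all passages of length $m$ that use the hop $h$, and let $J=\sum_mJ_m$. Averaging the closed paths over $\eta\in\mathcal G$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
La\Pr(\mathcal G)\le\sum_hJ(h)\,|\Delta X_h+\Delta f_h|\le\|J\|\sqrt D .
\end{equation}
Here $\|J\|^2=\sum_hJ(h)^2/c_h$, and $D$ is the part of the sum in (\ref{GK}) that comes from hops with pivot on the chain.

{\it Overlap of the paths.} We count the passages of length $m$ that use a given hop.

For a passage of the first type, the pivot is one of the $m+1$ vertices from $v$ to $w$, and this choice fixes $v$ and $w$. The protons that do not move in the hop form the configuration $\eta-d(v)-d(w)$. Each of $d(v)$ and $d(w)$ has two possible positions, or just one if its vertex is the pivot. This leaves at most $4(m-1)+4=4m$ passages.

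For the second type, $\eta$ is obtained by filling both bonds of the hop, and the pivot is $v$ or $w$. This adds at most two passages, both with $m=1$.

The total is thus at most $\nu_m$, with $\nu_1=6$ and $\nu_m=4m$ for $m\ge2$. By (\ref{cost}),
\begin{equation}\label{J1}
J_m(h)\le\nu_m\,c_h/(z\Gamma_0).
\end{equation}

A passage of length $m$ has at most $m+1$ hops and one of $2L$ starting vertices. It requires $m-1$ consecutive empty vertices, of which $\lfloor m/2\rfloor$ lie in one sublattice. With $\theta=\sqrt{p_0}$, Lemma~\ref{corr}(ii) gives
\begin{equation}\label{J2}
\sum_hJ_m(h)\le2L(m+1)\,\theta^{2\lfloor m/2\rfloor}.
\end{equation}

Combining (\ref{J1}) and (\ref{J2}),
\begin{equation*}
\|J_m\|\le\sqrt{\frac{2L}{z\Gamma_0}}\,\sqrt{\nu_m(m+1)}\;\theta^{\lfloor m/2\rfloor}.
\end{equation*}
The factor $\sqrt{\nu_m(m+1)}$ is at most $4$ for $m=1$ and at most $2m+1$ for $m\ge2$. Grouping $m=2k$ with $m=2k+1$, the triangle inequality gives
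\begin{equation*}
\|J\|\le\sqrt{\frac{2L}{z\Gamma_0}}\sum_{k\ge0}(8k+4)\theta^k=\sqrt{\frac{2L}{z\Gamma_0}}\;\frac{4(1+\theta)}{(1-\theta)^2}.
\end{equation*}

Insert this into (\ref{CS}). The $L$ chains have disjoint sets of pivots, so their contributions to (\ref{GK}) add. Since $f$ was arbitrary,
\begin{equation}\label{lower}
\frac{\sigma_L}{\sigma_0\Gamma_0}\ge\frac{z\,(1-\theta)^4}{32\,(1+\theta)^2}\,\Pr(\mathcal G)^2 .
\end{equation}
Lemma~\ref{corr}(iii) gives $\theta\le\theta_x$. Using (\ref{zlow}) and letting $L\to\infty$ completes the proof of Theorem~\ref{main}. \hfill$\square$

\subsection{Activation energy}

\begin{corollary}\label{Ea}
Let $U>0$, let (\ref{rates}) hold, and let $\Gamma_0$ have the activation energy $E_m$.

(i) For every $0<x<1$, $E_a=E_m$.

(ii) For $x=0$,
\begin{equation}\label{window}
E_m+U/2\le E_a\le E_m+U .
\end{equation}

(iii) In a fixed periodic cell with $L\ge3$ and exactly $L^2$ protons, the activation energy is $E_m+U$.
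\end{corollary}

{\it Proof.} Parts (i) and (ii) follow by taking logarithms in (\ref{bounds}).

For (iii), use (\ref{GK}) with the canonical distribution $\pi\propto t^W$. Its normalization lies between $1$ and $2^{3L^2}$.

A hop out of an ice-rule state produces one empty vertex and one doubly bonded vertex. They have a unique common neighbor, so the new state is connected to only one ice-rule state. Put $f=0$ on the ice-rule states, $f=-\Delta X$ on the states reached from them in one hop, and $f=0$ elsewhere. Every hop involving an ice-rule state then drops out of (\ref{GK}). The remaining hops have $c_h\le\Gamma_0t$ by (\ref{flux}). Thus $\sigma_L\le C_L\sigma_0\Gamma_0t$, with $C_L$ independent of $T$.

Conversely, start from an ice-rule state in which every second bond of a chain is occupied. Advance its $L$ protons by one bond each, in order along the chain, and then do so again. This is a closed path of $2L$ hops with displacement $La$, and $W\le1$ throughout. By (\ref{flux}) and the Cauchy--Schwarz inequality, $\sigma_L\ge C_L'\sigma_0\Gamma_0t$ with $C_L'>0$ independent of $T$. \hfill$\square$

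\begin{table}[b]
\caption{\label{tab1} Activation energies for purely polaronic repulsion ($V=0$). The theoretical values in eV use $E_0=0.2$~eV from Ref.~\onlinecite{source}. The experimental values are those quoted there.}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $E_a/E_0$ & $E_a$ (eV)\\ \hline
Weak interaction \cite{source,pavlenko} & $5/3$ & 0.33\\
Crystal, $x=0$ & $7/4$ to $9/4$ & 0.35 to 0.45\\
Fixed cell, $x=0$ & $9/4$ & 0.45\\
Crystal, $0<x<1$ & $5/4$ & 0.25\\
Experiment \cite{hilczer,pawlowski} & & 0.37\\
Experiment \cite{baranov} & & 0.49
\end{tabular}
\end{ruledtabular}
\end{table}

For the polaron model with $0\le V\le4E_0$, Eq.~(\ref{window}) reads
\begin{equation}\label{polaron}
\tfrac74E_0+\tfrac12V\le E_a\le\tfrac94E_0+V .
\end{equation}
Table~\ref{tab1} collects the values for $V=0$. The estimate $5E_0/3$ lies below the allowed interval for every $V$. Dropping the interaction altogether in model (\ref{H}) gives $5E_0/4$, by Theorem~\ref{main} with $U=0$. Our local model and the calculation of Ref.~\onlinecite{pavlenko} therefore already differ at that level, and we have not reproduced the coefficient $5/3$.

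Three physical consequences follow.

First, the O(2) displacements enter $E_a$ twice. They set the hopping barrier, and they make the charge carriers costly to create. For $V=0$ the second effect accounts for between $2/7$ and $4/9$ of the total.

Second, doubly bonded groups cannot be neglected. By (\ref{dipole}) and (\ref{neutral}), a stoichiometric layer without them has no carriers. Reference~\onlinecite{source} reports a barrier of about 1.5~eV for creating such a Bjerrum defect. If this were the pair energy $U$, the upper bound in (\ref{bounds}) would force $E_a\ge0.75$~eV. Within the model, the measured 0.37~eV requires $U\le0.74$~eV for any hopping barrier.

Third, a proton deficiency lowers $E_a$ by at least $U/2$, which is 0.1~eV for the parameters of Table~\ref{tab1}. The bounds change form at $x\sim e^{-\beta U/2}$, about $0.08$ at 456~K. This could be tested by partly replacing Rb$^+$ with a divalent cation, provided that the dopant does not trap the proton vacancies.

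The comparison with experiment is only indicative, for two reasons. The bounds fix exponents, and at 456~K they are still about three orders of magnitude apart. A slope measured over a narrow temperature range need not have reached its asymptotic value.

The value of $E_0$ is also uncertain. The inputs of Ref.~\onlinecite{source}, $g=2.55$~eV/\AA\ and $\omega_0=850$~cm$^{-1}$, together with the oxygen mass, give $g^2/2M\omega_0^2\approx0.076$~eV. The quoted 0.2~eV corresponds to a softer mode near 525~cm$^{-1}$. It is safer to read (\ref{polaron}) in reverse. Then $E_a=0.37$~eV implies $E_0\le0.21$~eV, and for $V=0$ it implies $0.16\le E_0\le0.21$~eV.

\section{Conclusions}\label{conclusions}

We have treated the cooperative migration mechanism in Rb$_3$H(SeO$_4$)$_2$ without assuming weak proton interaction. The displacements of the vertex oxygens generate a repulsion equal to the polaron energy. For the resulting correlated system we proved two-sided bounds on the dc conductivity, valid at every temperature.

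For purely polaronic repulsion, the activation energy is exactly $5E_0/4$ in a proton-deficient crystal and exactly $9E_0/4$ in a fixed stoichiometric cell. In the infinite stoichiometric crystal it is $2E_0$ to within $E_0/4$, and the carriers are empty and doubly bonded groups of charge $\mp e/2$. We have not determined the exact value in this last case.

The model assumes incoherent hops within one layer, independent harmonic oxygens, and repulsion only between protons that share an oxygen. Within these assumptions the results are rigorous. Corollary~\ref{Ea} needs only two microscopic energies, the hopping barrier and the defect pair energy. Both are accessible to DFT for any member of the M$_3$H(XO$_4$)$_2$ family.

\section*{References}

\begin{thebibliography}{99}

\bibitem{norby} T.~Norby, Nature {\bf 410}, 877 (2001).

\bibitem{haile} S.M.~Haile, D.A.~Boysen, C.R.I.~Chisholm, and R.B.~Merle, Nature {\bf 410}, 910 (2001).

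\bibitem{baranov} A.I.~Baranov {\it et al.}, Sov.~Phys.~Crystallogr. {\bf 32}, 400 (1987).

\bibitem{hilczer} A.~Pietraszko, B.~Hilczer, and A.~Pawlowski, Solid State Ionics {\bf 119}, 281 (1999).

\bibitem{source} N.~Pavlenko, A.~Pietraszko, A.~Pawlowski, M.~Polomska, I.V.~Stasyuk, and B.~Hilczer, arXiv:1002.3745.

\bibitem{pavlenko} N.I.~Pavlenko, J.~Phys.: Condens.~Matter {\bf 11}, 5099 (1999); the estimate $5E_0/3$ is taken as quoted in Ref.~\onlinecite{source}.

\bibitem{ps} N.I.~Pavlenko and I.V.~Stasyuk, J.~Chem.~Phys. {\bf 114}, 4607 (2001).

\bibitem{chain} N.I.~Pavlenko, arXiv:cond-mat/9909264.

\bibitem{lechner} R.E.~Lechner, G.~Schuck, and K.~Langer, J.~Phys.~Soc.~Jpn. {\bf 70}, Suppl.~A, 274 (2001).

\bibitem{merinov} B.V.~Merinov and S.I.~Morozov, Phys.~Chem.~Chem.~Phys. {\bf 23} (2021), doi:10.1039/D1CP00757B.

\bibitem{slingshot} {\it Revealing the proton slingshot mechanism in solid acid electrolytes through machine learning molecular dynamics}, arXiv:2503.15389.

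\bibitem{mlp} J.~H\"anseroth {\it et al.}, arXiv:2602.15268; arXiv:2609.38531.

\bibitem{fulde} P.~Fulde, K.~Penc, and N.~Shannon, Ann.~Phys. (Leipzig) {\bf 11}, 892 (2002).

\bibitem{obrien} A.~O'Brien, F.~Pollmann, and P.~Fulde, Phys.~Rev.~B {\bf 81}, 235115 (2010).

\bibitem{jaccard} C.~Jaccard, Helv.~Phys.~Acta {\bf 32}, 89 (1959).

\bibitem{kamimura} T.~Ito and H.~Kamimura, J.~Phys.~Soc.~Jpn. {\bf 67}, 1999 (1998).

\bibitem{spohn} H.~Spohn, {\it Large Scale Dynamics of Interacting Particles} (Springer, Berlin, 1991), Part II, Chap.~2.

\bibitem{arita} C.~Arita, P.L.~Krapivsky, and K.~Mallick, arXiv:1611.07719.

\bibitem{blondel} O.~Blondel and C.~Toninelli, arXiv:1701.07663.

\bibitem{shapira} A.~Shapira, arXiv:2301.13559; arXiv:2606.04636.

\bibitem{hl} O.J.~Heilmann and E.H.~Lieb, Commun.~Math.~Phys. {\bf 25}, 190 (1972).

\bibitem{wagner} D.G.~Wagner, J.~Combin.~Theory Ser.~B {\bf 99}, 347 (2009); arXiv:0803.1659.

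\bibitem{bbl} J.~Borcea, P.~Br\"and\'en, and T.M.~Liggett, J.~Amer.~Math.~Soc. {\bf 22}, 521 (2009); arXiv:0707.2340.

\bibitem{marcus} R.A.~Marcus, J.~Chem.~Phys. {\bf 24}, 966 (1956).

\bibitem{holstein} T.~Holstein, Ann.~Phys. (N.Y.) {\bf 8}, 343 (1959).

\bibitem{pawlowski} A.~Pawlowski, Cz.~Pawlaczyk, and B.~Hilczer, Solid State Ionics {\bf 44}, 17 (1990).

\end{thebibliography}
\end{document}
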